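\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{problem}{Problem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Proposition}[teo]{Proposition}
\newtheorem{Assumption}{A}
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise estimates for singular mean-field games]{Pointwise estimates for singular mean-field games: arbitrary dimension and common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of smooth solutions for second-order mean-field games with a superlinear Hamiltonian and an unbounded local coupling. The stationary game with coupling $-m^{-\alpha}$ is solved for every $\alpha>0$ and in every dimension, provided the Hamiltonian behaves like $a(x)|p|^\gamma$ at infinity, with any $\gamma\ge 3/2$. In the time-dependent game, we allow a common noise. We obtain deterministic upper and lower bounds for the random density, and from them a global classical solution of the second-order master equation. This is done in every dimension for the coupling $\log m$ and all $\gamma>1$, for the quadratic Hamiltonian and concave couplings such as $g(m)=m$, and for $-m^{-\alpha}$ with $\alpha>1$ and $\gamma$ in an explicit range. The proofs use maximum principles that involve both unknowns and an energy estimate that holds along almost every path of the noise.
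\end{abstract}

\maketitle

\section{Introduction}

We study the classical solvability of mean-field games (MFGs) whose coupling is a local and unbounded function of the density. We write $\Tt^d=\Rr^d/\mathbb Z^d$ and $\gamma'=\gamma/(\gamma-1)$, and $\cO$ is the set of positive continuous functions on $\Tt^d$. We consider three problems.

\begin{problem}[Stationary]\label{P1}
Let $H\in C^\infty(\Tt^d\times\Rr^d)$ and $\alpha>0$. Find $\overline H\in\Rr$ and $u,m\in C^\infty(\Tt^d)$, with $m>0$, $\int m=1$ and $\int u=0$, such that
\begin{equation}\label{sta}
\begin{cases}
-\Delta u+H(x,Du)=\overline H-m^{-\alpha},\\
-\Delta m-\div(m\,D_pH(x,Du))=0.
\end{cases}
\end{equation}
\end{problem}

\begin{problem}[Time-dependent, with common noise]\label{P2}
Let $H\in C^\infty(\Rr^d)$, $g\in C^\infty(0,\infty)$, $V,u^T\in C^\infty(\Tt^d)$ and $\beta\ge0$. For $t_0\in[0,T]$, $y\in\Rr^d$ and a Brownian motion $W$, set $Y_t=y+\sqrt{2\beta}\,(W_t-W_{t_0})$ and $V_t=V(\cdot+Y_t)$. For $m^0\in\cO$, find adapted processes $u$ and $m>0$, and a martingale $M$, such that on $[t_0,T]\times\Tt^d$
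\begin{equation}\label{td}
\begin{cases}
-du_t=\big(\Delta u_t-H(Du_t)-V_t+g(m_t)\big)\,dt-dM_t, & u_T=u^T(\cdot+Y_T),\\
\partial_tm_t=\Delta m_t+\div(m_t\,DH(Du_t)), & m_{t_0}=m^0.
\end{cases}
\end{equation}
\end{problem}

\begin{problem}[Master equation]\label{P3}
With the same data, find $U(t,x,m)$ on $[0,T]\times\Tt^d\times\cO$ such that $U(T,x,m)=u^T(x)$ and
\begin{multline}\label{master}
-\partial_tU-(1+\beta)\Delta U+H(DU)+V(x)-\partial_mU\big[(1+\beta)\Delta m+\div(m\,DH(DU))\big]\\
+2\beta\sum_i\partial_{x_i}\partial_mU[\partial_im]-\beta\sum_i\partial^2_mU[\partial_im,\partial_im]=g(m(x)).
\end{multline}
\end{problem}

A subscript $t$ denotes the value at time $t$, and $\partial_m$ is the Fr\'echet derivative. In the game behind Problem \ref{P2}, an agent controls
\[
d\mathbf x=\mathbf v\,ds+\sqrt2\,dB_s+\sqrt{2\beta}\,dW_s,
\]
where $B$ is her own noise and $W$ is shared by all agents. Her running cost contains $g$ evaluated at the density of agents at her position. System \eqref{td} describes the equilibrium in the frame that moves with $Y$, and $U$ is the value as a function of the current density; see \cite{CDLL}. Problem \ref{P1} is the ergodic game without common noise. If $g(m)=-m^{-\alpha}$ or $g(m)=\log m$, the reward in an empty region is infinite, and the main task is to bound $m$ from below.

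MFG systems were introduced in \cite{LL}. For $\beta=0$ and $H=|p|^2/2$, the Hopf--Cole transformation gives smooth solutions \cite{CLLP}. For other Hamiltonians, the results in \cite{GPS,CG,Ko} tie the growth of $g$ to $\gamma$ and $d$, and the logarithmic coupling is treated in \cite{GP} for a range of subquadratic Hamiltonians.

Our starting point is the paper \cite{CGPS} by Cirant, Gomes, Pimentel and S\'anchez-Morgado, whose model Hamiltonian is
\begin{equation}\label{model}
H(x,p)=a(x)(1+|p|^2)^{\gamma/2}+V(x),\qquad a>0.
\end{equation}
They solve Problem \ref{P1} for all $\alpha>0$ if $\gamma<d/(d-1)$. For larger $\gamma$, they solve it if
\begin{equation}\label{old}
d<\gamma'+2\qquad\text{and}\qquad \alpha>\frac{\gamma'}{\gamma'+2-d}.
\end{equation}
They also solve Problem \ref{P2} for $g=-m^{-\alpha}$, $\beta=0$ and $\gamma'>d+2$. For a given $\gamma$, these results cover finitely many dimensions. Our first theorem removes the conditions on $\alpha$ and $d$. The assumptions are listed in Section \ref{sec:ass}.

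\begin{teo}[Stationary case]\label{T1}
Under Assumptions A\ref{A1} and A\ref{A2}, Problem \ref{P1} has a unique solution. In particular, this holds for the Hamiltonian \eqref{model} for all $\gamma\ge3/2$, all $\alpha>0$ and all $d\ge1$.
\end{teo}

Together with \cite{CGPS}, this leaves no restriction on $\gamma>1$ or $\alpha>0$ for \eqref{model} when $d\le4$; see Corollary \ref{lowd}. We use a blow-up argument, as in \cite{Ci,CGPS}. There, the contradiction comes from an integral bound, and the dimension enters through Sobolev's inequality. Here, it comes from a function of $(|Du|,m)$ that cannot attain a maximum in any dimension. This is a $P$-function in the sense of \cite{Sp}, and its sublevel sets play the role of the invariant regions of \cite{CCS}.

With common noise, classical solutions of the system and of the master equation were constructed in \cite{CDLL} for nonlocal, regularizing couplings. Degenerate individual noise is treated in \cite{CS,CSS}. Local couplings are approximated by regularizing ones in \cite{Ca}. A master equation with local dependence on $m$ is solved in \cite{AM} for short times and $\beta=0$; the authors ask there whether monotonicity gives global solutions.

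When $DH$ and $g$ are both unbounded, the deterministic a priori estimates do not carry over to $\beta>0$. The Hopf--Cole transformation produces It\^o terms, and the energy estimates hold only in expectation. Hence, they do not prevent the density from degenerating on rare events. We prove that it does not degenerate.

\begin{teo}[Time-dependent case]\label{T2}
Under Assumptions A\ref{A3} and A\ref{A4}, the following hold for all $d\ge1$, $T>0$ and $\beta\ge0$.
\begin{enumerate}
\item[(i)] Problem \ref{P2} has a unique solution, which is smooth in $x$ if $m^0$ is smooth. If $R^{-1}\le m^0\le R$, then, almost surely,
\[
|u|+|Du|+m+m^{-1}\le C\qquad\text{on }[t_0,T]\times\Tt^d,
\]
where $C$ is deterministic and depends only on $R,d,T,H,g,V,u^T$.
\item[(ii)] Problem \ref{P3} has a unique classical solution. The map $m\mapsto U(t,\cdot,m)$ is of class $C^\infty$ from $\cO$ to $C^1(\Tt^d)$.
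\end{enumerate}
\end{teo}

The passage from a priori bounds to Theorem \ref{T2} adapts the continuation and linearization scheme of \cite{CDLL}. The main contribution is the bounds themselves, which rest on three estimates. Proposition \ref{grad} is an almost scale-invariant gradient bound for the backward equation; its logarithmic loss is reminiscent of \cite{KKS}. Proposition \ref{concave} is a maximum principle for $2\Delta u+g(m)$, in the spirit of \cite{LY}. This quantity is linear in $u$ and so produces no It\^o term. (For upper bounds on $m$ in first-order games, see \cite{LS}.) Finally, Proposition \ref{singular} shows that the optimal cost of the game without noise is an approximate Lyapunov function along almost every path of the noise.

Some cases remain open. We do not settle Problem \ref{P1} for $\gamma<3/2$, $d\ge5$ and arbitrary $\alpha$. For $g=-m^{-\alpha}$, the range of exponents in Theorem \ref{T2} is smaller than the one known for $\beta=0$, and we do not expect it to be optimal.

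\section{Main assumptions}\label{sec:ass}

In the stationary problem, we only prescribe the leading behavior of $D_pH$.

\begin{Assumption}\label{A1}
We have $D^2_{pp}H>0$. There are $\gamma>1$ and a continuous function $a>0$ such that, uniformly in $x$,
\[
D_pH(x,p)=a(x)|p|^{\gamma-2}p+o(|p|^{\gamma-1})\qquad\text{as }|p|\to\infty.
\]
\end{Assumption}

\begin{Assumption}\label{A2}
Either $\gamma\ge3/2$, or $\alpha<8(\gamma-1)/(2-\gamma)^2$.
\end{Assumption}

The remaining assumptions concern the time-dependent problem. The first holds for $H(p)=(1+|p|^2)^{\gamma/2}$.

\begin{Assumption}\label{A3}
We have $g'>0$. For some $\gamma>1$ and $C>0$,
\[
C^{-1}(1+|p|)^{\gamma-2}I\le D^2H(p)\le C(1+|p|)^{\gamma-2}I.
\]
\end{Assumption}

\begin{Assumption}\label{A4}
One of the following holds.
\begin{enumerate}
\item[(a)] $-C(1+|\log m|)^\sigma\le g(m)\le C(1+m^\theta)$, with $0\le\sigma<\gamma'$ and $0\le\theta<\gamma'/d$.
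\item[(b)] $H(p)=|p|^2/2$, $g$ is concave, and $g(m)\ge-C(1+|\log m|)^\sigma$ with $0\le\sigma<2$.
\item[(c)] $g(m)=-m^{-\alpha}$, with $\alpha>1$ and $\gamma'>(d+10)\,\alpha/(\alpha-1)$.
\end{enumerate}
\end{Assumption}

Next, we make the notions of solution precise. We work on Wiener space, with the completed filtration generated by the increments of $W$ after $t_0$. We write $\Ee_t$ for the conditional expectation, $P_t=e^{t\Delta}$, and $C^s=C^s(\Tt^d)$. For a process $f$, we set
\[
|f|_s=\sup_t\,\operatorname*{ess\,sup}_\omega\|f_t\|_{C^s}.
\]
For an integer $k\ge0$, $\cS^k$ is the Banach space of adapted continuous $C^k$-valued processes with $|f|_k<\infty$, and $\cX_k=\cS^{k+1}\times\cS^k$. Let
\[
(\cB f)_t=\Ee_t\int_t^TP_{s-t}f_s\,ds,\qquad(\cJ J)_t=\int_{t_0}^tP_{t-s}\div J_s\,ds .
\]
A \emph{solution of Problem \ref{P2}} is a pair $(u,m)\in\cX_0$ with $|\log m|_0<\infty$ and
\begin{equation}\label{mild}
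\begin{aligned}
u_t&=\Ee_tP_{T-t}u^T(\cdot+Y_T)+\cB[g(m)-H(Du)-V]_t,\\
m_t&=P_{t-t_0}m^0+\cJ[m\,DH(Du)]_t .
\end{aligned}
\end{equation}
If $(u,m)\in\cX_2$, then \eqref{td} holds at every $x$.

A \emph{classical solution of Problem \ref{P3}} is a map $U:[0,T]\times\cO\to C^1$, twice differentiable in $m\in\cO\subset C^0$, with $U(T,\cdot,m)=u^T$ and the following properties. The maps $U$, $\partial_mU[\mu]$ and $\partial_m^2U[\mu,\nu]$ are continuous in $(t,m,\mu,\nu)$ with values in $C^1$. On $[0,T]\times(\cO\cap C^2)$, with the $C^2$ topology, $U$ is continuous into $C^2$, $\partial_tU$ exists and is continuous into $C^0$, and \eqref{master} holds at every point.

\section{The stationary case}

\subsection{An auxiliary function}

For $\kappa>0$, we define
\[
q_0(\kappa)=\begin{cases}\gamma-2&\text{if }\gamma>2,\\ \kappa/(2\kappa+4)&\text{if }3/2\le\gamma\le2,\\ 0&\text{if }\gamma<3/2,\end{cases}
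\qquad q=q_0+\frac{2\kappa}\alpha,\qquad \varepsilon=\frac{\kappa q'}{q}\in[0,1].
\]

\begin{Lemma}\label{alg}
Assume A\ref{A2}. Then, for all $\kappa>0$,
\begin{equation}\label{disc}
\frac{4q}{\kappa}\Big(\frac{\gamma+\kappa}{2-\varepsilon}-1\Big)>(\gamma-2-q_0)^2 .
\end{equation}
Moreover, there is $\kappa_0<\lim_{\kappa\to0}q/\kappa$ with $4\kappa_0(\gamma-1)>(\gamma-2)^2$.
\end{Lemma}

\begin{proof}
If $\gamma>2$, the left side of \eqref{disc} is positive, the right side vanishes, and $q/\kappa\to\infty$. If $\gamma<3/2$, then $q/\kappa=2/\alpha$ and $\varepsilon=1$, and both claims follow from A\ref{A2}.

Let $3/2\le\gamma\le2$. Then $\varepsilon$ is a convex combination of $2/(\kappa+2)$ and $1$, and $4q/\kappa>2/(\kappa+2)$. So the left side of \eqref{disc} is at least
\[
1+\frac1{2\kappa+2}-\frac2{\kappa+2}>\Big(1-\frac1{\kappa+2}\Big)^2=\Big(\frac12+q_0\Big)^2\ge(\gamma-2-q_0)^2 .
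\]
We can take $\kappa_0=1/4$.
\end{proof}

The function $\lambda=\kappa^2/q(\kappa)$ satisfies $d\log\lambda/d\log\kappa=2-\varepsilon\in[1,2]$. Thus, it is a diffeomorphism of $(0,\infty)$. Its inverse satisfies $\kappa(\lambda)\le C\sqrt\lambda$ for $\lambda\le1$ and $\kappa(\lambda)\ge c\sqrt\lambda$ for $\lambda\ge1$. For $s,w>0$, let
\[
\Phi(s,w)=w\,\exp\psi\Big(\frac{\alpha s^\gamma}{w}\Big),\qquad \psi(\lambda)=\int_0^\lambda\frac{\kappa(l)}{\gamma+\kappa(l)}\,\frac{dl}l .
\]
The integral converges, and $\psi(\lambda)-\log\lambda$ has a finite limit at infinity. Hence, $\Phi$ extends continuously to $[0,\infty)^2$, with $\Phi(0,w)=w$ and $\Phi(s,0)=cs^\gamma$ for some $c>0$. Since $\Phi(rs,r^\gamma w)=r^\gamma\Phi(s,w)$, the function $\Phi$ is comparable to $s^\gamma+w$. Finally, with $\kappa=\kappa(\alpha s^\gamma/w)$,
\begin{equation}\label{dPhi}
w\,\partial_w\Phi=\frac{\gamma}{\gamma+\kappa}\,\Phi,\qquad s\,\partial_s\Phi=\frac{\gamma\kappa}{\gamma+\kappa}\,\Phi .
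\end{equation}

\begin{Proposition}\label{nomax}
Assume A\ref{A2}. Let $v\in C^2(\Rr^d)$ solve
\[
\Delta v=\frac1\gamma|Dv|^\gamma+w,
\]
where either $w\equiv0$, or $w=\mu^{-\alpha}$ for a positive weak solution $\mu\in C^1(\Rr^d)$ of
\[
\Delta\mu+\div(\mu\,|Dv|^{\gamma-2}Dv)=0 .
\]
Then $\Phi(|Dv|,w)$ does not attain a positive maximum.
\end{Proposition}

\begin{proof}
Suppose that it attains one at the origin, and let $s=|Dv|$. The solution is smooth where $s>0$. The hypotheses are invariant under the scaling $(v,w)\mapsto(r^{\gamma'-2}v(r\cdot),r^{\gamma'}w(r\cdot))$.

{\bf Case 1: $w\equiv0$.} Then $s$ has a positive maximum at $0$. There, $D\Delta v=0$, so $0\ge\Delta(s^2/2)=|D^2v|^2$. This contradicts $\Delta v(0)>0$.

{\bf Case 2: $w>0$ and $s(0)>0$.} By scaling, we take $s(0)=1$. By \eqref{dPhi}, the level set of $\Phi(s,\mu^{-\alpha})$ through $(1,\mu(0))$ is locally a graph $\mu=Z(s)$, and $\mu-Z(|Dv|)$ has a local minimum, equal to zero, at the origin. Let a dot denote $s\,d/ds$ along this graph, and set $k=\kappa/\alpha$. By \eqref{dPhi}, $\dot w=-\kappa w$. Therefore, $\lambda=\alpha s^\gamma/w$ satisfies $\dot\lambda=(\gamma+\kappa)\lambda$, and
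\[
\frac{sZ'}Z=k,\qquad \frac{s^2Z''}Z=\dot k-k+k^2,\qquad \dot k=k\,\frac{\gamma+\kappa}{2-\varepsilon}.
\]
By \eqref{disc}, $\dot k>k$, so $Z''>0$.

At the origin, let $e=Dv$ and $\xi=e\cdot Ds=e\cdot D^2v\,e$. There, $D\mu=\mu k\,Ds$. The two equations and Kato's inequality give
\begin{align*}
\Delta\mu&=-\mu\Big(k\xi+\frac1\gamma+w+(\gamma-2)\xi\Big),\\
\Delta s&\ge e\cdot D\Delta v=(1-\alpha wk)\,\xi .
\end{align*}
We insert these relations and $|Ds|^2\ge\xi^2$ in $0\le\Delta\mu-Z'\Delta s-Z''|Ds|^2$, and obtain
\begin{equation}\label{quad}
\frac1\gamma+w+\big(\gamma-2+2k-\alpha wk^2\big)\xi+(\dot k-k+k^2)\,\xi^2\le0 .
\end{equation}
Since $w=\alpha/\lambda$, we have $\alpha wk^2=\kappa^2/\lambda=q$. Thus, the coefficient of $\xi$ equals $\gamma-2-q_0$. Moreover,
\[
4w(\dot k-k)=\frac{4q}\kappa\Big(\frac{\gamma+\kappa}{2-\varepsilon}-1\Big).
\]
By \eqref{disc}, the polynomial in \eqref{quad} is positive for every $\xi$, a contradiction.

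{\bf Case 3: $w>0$ and $s(0)=0$.} By scaling, we take $\mu(0)=1$. Then $Dv(x)=Nx+o(|x|)$, where $N$ is symmetric and has trace $1$. From $\Phi\le1$, we get $w\le1$ and $\alpha\log\mu\ge\psi(\alpha s^\gamma)$. Since $\kappa/\lambda=q/\kappa$, we have $\psi(\lambda)\ge\kappa_0\lambda/\gamma$ for small $\lambda$. Hence, near the origin,
\begin{equation}\label{tip}
\mu-1\ge\log\mu\ge\frac{\kappa_0}{\gamma}|Nx|^\gamma+o(|x|^\gamma).
\end{equation}
Let $b(x)=|Nx|^{\gamma-2}Nx$. The field $D\mu+\mu|Dv|^{\gamma-2}Dv$ has zero flux through every sphere. Integrating this fact in the radius, we find
\[
\int_{|x|=1}(\mu(rx)-1)=-\frac{r^\gamma}\gamma\int_{|x|=1}b\cdot x+o(r^\gamma).
\]
Comparing with \eqref{tip}, we see that the outward flux of $X=(I+\kappa_0N)b$ through the unit sphere is nonpositive. However, $X$ is continuous and belongs to $W^{1,1}_{\rm loc}$. With $e=Nx/|Nx|$ and $\xi=e\cdot Ne$, we have, almost everywhere,
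\begin{align*}
|Nx|^{2-\gamma}\div X&=1+(\gamma-2)\xi+\kappa_0\big(\operatorname{Tr}N^2+(\gamma-2)|Ne|^2\big)\\
&\ge1+(\gamma-2)\xi+\kappa_0(\gamma-1)\xi^2>0,
\end{align*}
by Lemma \ref{alg}. This contradicts the divergence theorem.
\end{proof}

\subsection{The blow-up and the proof of Theorem \ref{T1}}

For $\tau\in[0,1]$, let $H^\tau(x,p)=\tau H(x,p)+(1-\tau)H(0,p)$. This family satisfies A\ref{A1} uniformly, with $a^\tau=\tau a+(1-\tau)a(0)$. In particular, $H^\tau=a^\tau|p|^\gamma/\gamma+o(|p|^\gamma)$.

\begin{Proposition}\label{apsta}
Assume A\ref{A1} and A\ref{A2}. There is $C>0$ such that, for every $\tau$, every solution of Problem \ref{P1} for $H^\tau$ satisfies $|\overline H|+|Du|+m^{-1}\le C$.
\end{Proposition}

\begin{proof}
{\bf Step 1.} We bound $\overline H$ as in \cite{CGPS}. Integrating the first equation gives $\overline H\ge\min H^\tau$. Testing it with $m-\frac12$ and using the second equation, we get
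\[
\frac{\overline H}2=\int m\,(H^\tau-D_pH^\tau\cdot Du)-\frac12\int H^\tau+\int\Big(m-\frac12\Big)m^{-\alpha}.
\]
By convexity, the right side is at most $\max H^\tau(\cdot,0)-\frac12\min H^\tau+2^\alpha$.

{\bf Step 2.} Suppose that the bound fails along a sequence $(\tau_n,u_n,m_n)$, and let $\rho_n=(a^{\tau_n})^{1/(\gamma-1)}$. Then
\[
r_n^{-\gamma'}:=\max_{\Tt^d}\Phi(\rho_n|Du_n|,\rho_nm_n^{-\alpha})\to\infty .
\]
Let $x_n$ be a maximum point. For $x\in\Rr^d$, set
\begin{align*}
v_n(x)&=\rho_n(x_n)\,r_n^{\gamma'-2}\big(u_n(x_n+r_nx)-u_n(x_n)\big),\\
w_n(x)&=\rho_n(x_n)\,r_n^{\gamma'}\,m_n(x_n+r_nx)^{-\alpha},\qquad \mu_n=w_n^{-1/\alpha}.
\end{align*}
The functions $Dv_n$ and $w_n$ are uniformly bounded. Moreover, $\Phi(|Dv_n|,w_n)$ equals $1$ at the origin and is at most $1+o(1)$ on compact sets. By A\ref{A1} and Step 1,
\[
\Delta v_n=\frac1\gamma|Dv_n|^\gamma+w_n+o(1),\qquad\Delta\mu_n+\div(\mu_nb_n)=0,
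\]
where $b_n=|Dv_n|^{\gamma-2}Dv_n+o(1)$ and the errors tend to zero locally uniformly.

By the $W^{2,p}$ estimates, a subsequence of $v_n$ converges in $C^1_{\rm loc}$. We apply the Harnack inequality and the H\"older estimate \cite[Chapter 8]{GT} to $\mu_n$. Along a further subsequence, either $w_n\to0$ or $\mu_n\to\mu>0$, locally uniformly. By Schauder theory, the limit satisfies the hypotheses of Proposition \ref{nomax}. But $\Phi(|Dv|,w)$ attains its maximum, $1$, at the origin. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We use continuation in $\tau$, as in \cite{GPV}. For $\tau=0$, we have the solution $u=0$, $m=1$. Proposition \ref{apsta}, the Harnack and H\"older estimates for $m$, and Schauder theory bound all derivatives of $u$ and $\log m$. So the set of $\tau$ for which a solution exists is closed.

Consider the linearization of \eqref{sta} at a solution. It acts on triples $(z,h,\mu)\in C^{5/2}\times\Rr\times C^{5/2}$ with $\int z=\int\mu=0$, and takes values in the pairs of $C^{1/2}$ functions whose second component has zero mean. Its principal part is triangular, so it is Fredholm of index zero. For an element of its kernel, we test the two equations with $\mu$ and $z$ and subtract. This gives
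\[
\int\alpha m^{-\alpha-1}\mu^2+m\,Dz\cdot D^2_{pp}H^\tau Dz=0 .
\]
Hence, the kernel is trivial, and the set is open by the implicit function theorem. Thus, it contains $\tau=1$. Uniqueness follows from the monotonicity argument of \cite{LL}.
\end{proof}

\begin{cor}\label{lowd}
If $d\le4$ and $H$ is given by \eqref{model}, then Problem \ref{P1} has a unique solution for all $\gamma>1$ and $\alpha>0$.
\end{cor}

\begin{proof}
Theorem \ref{T1} covers $\gamma\ge3/2$, and \cite[Theorem 1.1]{CGPS} covers $\gamma<d/(d-1)$. This leaves $d=4$ and $4/3\le\gamma<3/2$. There, A\ref{A2} holds if $\alpha<6$, and \eqref{old} holds if $\alpha\ge3$.
\end{proof}

\section{Time-dependent problem}

In this section, A\ref{A3} holds and $R^{-1}\le m^0\le R$. Unless we say otherwise, constants depend only on $R,d,T,H,g,V,u^T$. Moving a constant from $H$ to $V$, we assume that $H(0)=0$. We set
\[
\cE(\hat p,p)=H(\hat p)-H(p)-DH(p)\cdot(\hat p-p)\ge0,\qquad L(p)=p\cdot DH(p)-H(p)\ge0 .
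\]

\subsection{Elementary estimates}

The smoothing properties of $P_t$ give
\begin{equation}\label{smooth}
|\cB f|_{s+1+\delta}\le C|f|_s,\qquad|\cJ J|_{s+\delta}\le C|J|_s\qquad(s\ge0,\ 0\le\delta<1).
\end{equation}
In a Brownian filtration, bounded martingales with values in a separable Banach space have continuous versions; this follows by approximating with simple functions and using Doob's inequality. Thus, $\cB:\cS^k\to\cS^{k+1}$ and $\cJ:\cS^k\to\cS^k$. By iterating \eqref{smooth}, a solution with $m^0\in C^k$ belongs to $\cX_k$. Its norm there is controlled by $\|m^0\|_{C^k}$ and $|u|_1+|\log m|_0$.

Let $z_t=\Ee_tP_{T-t}z_T+(\cB f)_t$, and let $\partial_s\mu=\Delta\mu+\div J$ on $[t,T]$, with $z\in\cS^1$ and $f,\mu,J\in\cS^0$. Duhamel's formula for $\mu$ and Fubini's theorem give the duality identity
\begin{equation}\label{dual}
\langle z_t,\mu_t\rangle=\Ee_t\Big[\langle z_T,\mu_T\rangle+\int_t^T\langle f_s,\mu_s\rangle+\langle Dz_s,J_s\rangle\,ds\Big],
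\end{equation}
where $\langle\cdot,\cdot\rangle$ is the product of $L^2(\Tt^d)$. For two solutions with the same data, it yields
\[
\Ee\iint(g(\hat m)-g(m))(\hat m-m)+m\,\cE(D\hat u,Du)+\hat m\,\cE(Du,D\hat u)=0 .
\]
So $m=\hat m$ and $Du=D\hat u$. By \eqref{mild}, Problem \ref{P2} has at most one solution.

We say that $w\in\cS^0$ has \emph{driver} $a\in\cS^0$ if $w_t=\Ee_t[w_s+\int_t^sa_r\,dr]$ for $t\le s$.

\begin{Lemma}\label{mp}
Let $w$ have driver $a$ on $[t_1,t_2]$, with $w_{t_2}\le0$. Suppose that, almost surely, $a_t(x)\le0$ whenever $w_t$ has a positive maximum at $x$. Then $w\le0$.
\end{Lemma}

\begin{proof}
Let $\phi_t=\max_xw_t^+$. Evaluating the definition of the driver at a maximum point of $w_t$, we get
\[
\phi_t\le\Ee_t\Big[\phi_s+\int_t^s\|a_r-a_t\|_\infty\,dr\Big].
\]
We take expectations and add over a partition of $[t,t_2]$. As the mesh tends to zero, we obtain $\Ee\phi_t\le0$.
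\end{proof}

\subsection{From a priori bounds to the master equation}

\begin{Lemma}\label{lin}
Let $(u,m)\in\cX_0$, with $|u|_1+|\log m|_0\le N$, and let $b=DH(Du)$. Define
\[
\mathcal K(z,\mu)=\big(\cB[g'(m)\mu-b\cdot Dz],\ \cJ[b\mu+m\,D^2H(Du)Dz]\big).
\]
Then $I-\mathcal K$ is invertible on $\cX_0$, and $\|(I-\mathcal K)^{-1}\|\le C(N)$.
\end{Lemma}

\begin{proof}
By the method of continuity, it suffices to bound the solutions of $X=\vartheta\mathcal KX+X^0$, for $\vartheta\in[0,1]$ and $\|X^0\|\le1$. The pair $(z,\mu)=X-X^0$ satisfies
\[
z=\vartheta\cB[g'(m)\mu-b\cdot Dz+r_1],\qquad\mu=\vartheta\cJ[b\mu+m\,D^2H(Du)Dz+r_2],
\]
with $|r_1|_0+|r_2|_0\le C$. Let $I_t=\Ee_t\int_t^T(\|\mu_s\|_2^2+\|Dz_s\|_2^2)\,ds$. In \eqref{dual}, the terms containing $b$ cancel. Since $g'(m)$ and $mD^2H(Du)$ are bounded below by positive constants, we get
\[
\vartheta I_t\le C\|z_t\|_2\|\mu_t\|_2+C .
\]
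The energy estimate for the heat equation and Jensen's inequality give $\|z_t\|_{H^1}^2\le C\vartheta^2(I_t+1)$. Therefore, almost surely,
\[
\|z_t\|_{H^1}\le C(1+\|\mu_t\|_2)\qquad\text{for all }t .
\]
The energy estimate for the forward equation now reads, path by path,
\[
\|\mu_t\|_2^2\le C\int_{t_0}^t(1+\|\mu_s\|_2^2)\,ds .
\]
By Gronwall's lemma, $\|z_t\|_{H^1}+\|\mu_t\|_2\le C$ almost surely. Finally, \eqref{smooth} gives $|z|_{3/2}+|\mu|_{1/2}\le C(1+|z|_1+|\mu|_0)$. We conclude with the interpolation inequality $\|f\|_{C^0}\le\delta\|f\|_{C^{1/2}}+C_\delta\|f\|_2$.
\end{proof}

A \emph{branch} is a continuous curve $[0,\tau_*)\ni\tau\mapsto(u^\tau,m^\tau)\in\cX_0$, $\tau_*\le1$, of solutions with data $(\tau V,\ \tau u^T,\ 1-\tau+\tau m^0)$, where $m^0$ is smooth. At $\tau=0$, the solution is $m=1$, $u=g(1)(T-t)$.

\begin{Proposition}\label{cont}
Suppose that, for every $R$, the bound $|u^\tau|_1+|\log m^\tau|_0\le C$ holds on all branches. Then the conclusions of Theorem \ref{T2} hold.
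\end{Proposition}

\begin{proof}
{\bf Step 1: existence.} The right side of \eqref{mild} is a smooth function of $(u,m)\in\cX_0$, for $m$ bounded away from zero, and of $(\tau,y,m^0)$. Its derivative in $(u,m)$ is $\mathcal K$. By Lemma \ref{lin} and the implicit function theorem, a branch exists and is uniformly Lipschitz in $\tau$. So it converges at its endpoint and can be continued to $\tau=1$.

For the same reason, the solution is a Lipschitz function of $m^0$, in the $C^0$ norm, on the convex set of smooth data with $R^{-1}\le m^0\le R$. By density, there is a solution for every $m^0\in\cO$. This proves (i).

{\bf Step 2: the master field.} The function $\cU(t_0,y,m^0):=u_{t_0}$ is deterministic. It is smooth from $\Rr^d\times\cO$ to $C^1$, and each of its derivatives is locally bounded, uniformly in $t_0$. If we freeze the noise up to time $s$, the restriction of a solution to $[s,T]$ is a solution with data $(s,Y_s,m_s)$. By uniqueness, $u_s=\cU(s,Y_s,m_s)$. Hence, for the solution that starts from $(t,y,m)$, and with $f=g(m)-H(Du)-V$,
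\begin{equation}\label{dpp}
\cU(t,y,m)=\Ee\Big[P_h\,\cU(t+h,Y_{t+h},m_{t+h})+\int_t^{t+h}P_{s-t}f_s\,ds\Big].
\end{equation}
We have $\|m_{t+h}-m\|_\infty\le\|P_hm-m\|_\infty+C\sqrt h$, and $\cU$ is locally bounded in $C^{3/2}$. So \eqref{dpp} shows that $\cU$ is continuous in $t$ with values in $C^1$. Its directional derivatives are uniform limits of difference quotients, so they are also continuous in $t$. For $m\in C^2$, $\cU$ is locally bounded in $C^3$. By interpolation, it is then continuous into $C^2$.

Let $m\in C^2$. Then $(m_{t+h}-m)/h$ converges boundedly in $C^0$ to $\Delta m+\div(m\,DH(D\cU))$. Taylor's formula in \eqref{dpp} shows that the right derivative in $t$ exists and that
\begin{multline}\label{shifted}
-\partial_t\cU=\Delta\cU+\beta\Delta_y\cU+\partial_m\cU\big[\Delta m+\div(m\,DH(D\cU))\big]\\
-H(D\cU)-V(\cdot+y)+g(m).
\end{multline}
The right side is continuous, so $\cU$ is $C^1$ in $t$. Set $U(t,x,m)=\cU(t,0,m)(x)$. Translating a solution and using uniqueness, we get
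\begin{equation}\label{cov}
\cU(t,y,m)(x)=U(t,x+y,m(\cdot-y)).
\end{equation}
When we compute $\Delta_y\cU$ from \eqref{cov}, equation \eqref{shifted} becomes \eqref{master}.

{\bf Step 3: uniqueness.} Let $\tilde U$ be another classical solution. Define $\tilde\cU$ by \eqref{cov}, so that it solves \eqref{shifted}. Let $(u,m)$ solve Problem \ref{P2} with $m^0$ smooth. The path $m_t$ is $C^1$ in time and stays in a fixed compact subset of $\cO\cap C^2$. On this set, $\partial_m\tilde\cU:C^0\to C^1$ is uniformly bounded, by the Banach--Steinhaus theorem.

Let $\tilde u_t=\tilde\cU(t,Y_t,m_t)$. It\^o's formula gives $\tilde u-u=\cB\tilde f$, where
\[
\tilde f=H(Du)-H(D\tilde u)+\partial_m\tilde\cU\big[\div\big(m\,(DH(D\tilde u)-DH(Du))\big)\big].
\]
We have $\|\tilde f_s\|_{C^1}\le C\|\tilde u_s-u_s\|_{C^2}$, where $C$ depends on $\tilde U$ and $m^0$. Thus, the bounded function $\phi(t)=\Ee\|\tilde u_t-u_t\|_{C^2}$ satisfies $\phi(t)\le C\int_t^T(s-t)^{-1/2}\phi(s)\,ds$, and so it vanishes. Therefore, $\tilde U=U$ for smooth $m$ and, by continuity, on $\cO$.
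\end{proof}

\subsection{Estimates for the Fokker--Planck and Hamilton--Jacobi equations}

\begin{Lemma}\label{fp}
Let $\partial_tn=\Delta n+\div(nb)$ on $[t_0,T]$, where $|b|\le\Lambda$, $\Lambda\ge1$, and $R^{-1}\le n_{t_0}\le R$. Then
\[
e^{-C\Lambda}\le n\le C\Lambda^d .
\]
Let $r=1/\Lambda$. If $t-t_0\le r^2$, then $n_t\ge1/C$. Otherwise, for $r^2/2\le t-s\le r^2$, the mean of $n_s$ on $B_{r/2}(x)$ is at most $Cn_t(x)$.
\end{Lemma}

\begin{proof}
We rescale the Gaussian bounds of \cite{Ar}. Over a time $h\le r^2$, the fundamental solution on $\Rr^d$ lies between
\[
C^{-1}h^{-d/2}e^{-C|x-x'|^2/h}\qquad\text{and}\qquad Ch^{-d/2}e^{-|x-x'|^2/(Ch)},
\]
with $C=C(d)$. Since mass is conserved, this gives the upper bound and the last two claims.

It also shows that $\min n$ decreases by at most a constant factor in each time step of length $r^2$. Let $j=\lceil\sqrt d\,\Lambda\rceil+1$. Then $n_t\ge C^{-j}$ for $t-t_0\le jr^2$. By chaining the lower Gaussian bound along $j$ balls of radius $r$, the fundamental solution on $\Tt^d$ over a time $jr^2$ is at least $C^{-j}$. So $n_t\ge C^{-j}\int n_{t_0}$ at all later times.
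\end{proof}

\begin{Proposition}\label{grad}
Let $u\in\cS^2$ have driver $\Delta u-H(Du)+f$, where $|f|_0\le K$ and $K\ge2$. Suppose that $|Du_T|\le\|Du^T\|_\infty$. Let $\Gamma=2+|Du|_0$ and $\ell=\max(2,\gamma)$. Then
\[
\Gamma^\gamma\le CK(\log\Gamma)^\ell ,
\]
where $C$ depends only on $d$, $H$ and $u^T$.
\end{Proposition}

\begin{proof}
We may assume that $K\le\Gamma^\gamma$. Define $A\ge1$ by $A^\ell=K\Gamma^{\ell-\gamma}$. By A\ref{A3}, for $|p_\pm|\le\Gamma$,
\[
H(p_+)+H(p_-)-2H\Big(\frac{p_++p_-}2\Big)\ge c\,\Gamma^{\gamma-\ell}|p_+-p_-|^\ell=cK\Big(\frac{|p_+-p_-|}A\Big)^\ell .
\]

{\bf Step 1.} Fix $t$ and $\xi\in\Rr^d\setminus\{0\}$. Let $h=A|\xi|/K$ and $\xi_s=(1-(s-t)/h)\,\xi$. For $t\le s\le\min(t+h,T)$, consider
\[
w_s(x)=u_s(x+\xi_s)+u_s(x-\xi_s)-2u_s(x).
\]
At the final time, $w\le C|\xi|$. At a spatial maximum of $w_s$, we have $\Delta w_s\le0$, and $Du_s(x)$ is the midpoint of $p_\pm=Du_s(x\pm\xi_s)$. There, with $\delta=|p_+-p_-|/A$, the driver of $w$ is at most
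\[
K(4+\delta-c\,\delta^\ell)\le CK .
\]
We apply Lemma \ref{mp} to $w_s-CK(t+h-s)-C|\xi|$ and obtain
\begin{equation}\label{zyg}
u_t(x+\xi)+u_t(x-\xi)-2u_t(x)\le CA|\xi| .
\end{equation}

{\bf Step 2.} Let $\omega$ be the modulus of continuity of $u_t$. Using \eqref{zyg} at $x+\xi$, we get $2\omega(r)\le\omega(2r)+CAr$. By periodicity, $\omega$ is constant for $r\ge\sqrt d$, so $\omega\le CA$. By iteration,
\[
\omega(r)\le CAr\log(2/r)\qquad\text{for }r\le1 .
\]
Moreover, $\|DP_{r^2}u_t\|_\infty\le C\omega(r)/r$. Duhamel's formula on $[t,\min(t+r^2,T)]$ then gives
\[
\Gamma\le CA\log(2/r)+Cr\,\Gamma^\gamma .
\]
We take $r=c\,\Gamma^{1-\gamma}$ with $c$ small and find $\Gamma\le CA\log\Gamma$. This is the claim.
\end{proof}

From now on, $X\lesssim X'$ means that $X\le C_\eta K^\eta X'$ for every $\eta>0$. For a solution on a branch, let $K=2+\|V\|_\infty+|g(m)|_0$. By Proposition \ref{grad}, the drift $DH(Du)$ is bounded by a number $\Lambda\ge1$ with
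\begin{equation}\label{LK}
\Lambda\lesssim K^{1/\gamma'} .
\end{equation}
In view of Lemma \ref{fp} and \eqref{mild}, a bound for $K$ implies the hypothesis of Proposition \ref{cont}.

\begin{cor}\label{casea}
Theorem \ref{T2} holds under A\ref{A4}(a), and in particular for bounded $g$.
\end{cor}

\begin{proof}
By Lemma \ref{fp}, $K\le C(\Lambda^\sigma+\Lambda^{d\theta})$. Since $\sigma$ and $d\theta$ are smaller than $\gamma'$, \eqref{LK} gives $K\le C$.
\end{proof}

\subsection{An upper bound for concave couplings}

\begin{Proposition}\label{concave}
Let $H(p)=|p|^2/2$, and let $g$ be concave. Then $m\le C$ on every branch.
\end{Proposition}

\begin{proof}
Let $c(m)=mg'(m)$, $C_0=2\|\Delta V\|_\infty$ and $\zeta_0=1+\|\Delta u^T\|_\infty$.

{\bf Step 1.} The Fokker--Planck equation gives
\[
\partial_tg(m)=\Delta g(m)-g''(m)|Dm|^2+Du\cdot Dg(m)+c(m)\Delta u .
\]
Hence, $Z=2\Delta u+g(m)$ has the driver
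\[
\Delta Z-Du\cdot DZ-2|D^2u|^2-2\tau\Delta V_t+g''(m)|Dm|^2-c(m)\Delta u .
\]
At a spatial maximum of $Z$, this is at most
\begin{equation}\label{drZ}
C_0-\frac2d(\Delta u)^2-c(m)\Delta u .
\end{equation}

{\bf Step 2.} We construct functions $\bar m(t)\ge2R$ and $\zeta(t)\ge\zeta_0$ on $[0,T]$, with $\bar m'=\zeta\bar m$, such that
\begin{equation}\label{bar}
C_0+1+2\zeta'+\zeta\,\big(c(\bar m)-c(m)\big)\le\frac2d\Big(\zeta+\frac G2\Big)^2+c(m)\frac G2
\end{equation}
for $0<m\le\bar m$, where $G=g(\bar m)-g(m)\ge0$.

If $c\le c_*$ on $[1,\infty)$, we solve $2\zeta'+c_*\zeta+C_0+1=0$ with $\zeta(T)=\zeta_0$, and take $\bar m(0)=2R$.

Otherwise, we take a constant $\zeta\ge\zeta_0$ with $2\zeta^2/d\ge C_0+1$. We choose $\bar m(T)\ge2Re^{\zeta T}$ with $c(\bar m(T))\ge2d\zeta e^{\zeta T}$. Since $g'$ is nonincreasing, $c(\bar m(t))\ge2d\zeta$ for all $t$. By concavity, $c(\bar m)\le c(m)+G$. Therefore,
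\[
\zeta\,\big(c(\bar m)-c(m)\big)\le\zeta G\le\frac G{2d}\big(G+c(m)\big),
\]
and \eqref{bar} follows.

{\bf Step 3.} We claim that $|m/\bar m|_0\le1$ implies $|m/\bar m|_0<1$. For $\delta\in(0,1)$, let
\[
w=Z-g(\bar m)-2\zeta+2\delta .
\]
Then $w_T\le0$. At a positive maximum of $w_t$, we have $\Delta u\ge\zeta+G/2-\delta\ge0$. There, by \eqref{drZ} and \eqref{bar}, the driver of $w$ is at most
\[
-1+\delta\Big(\frac4d\Big(\zeta+\frac G2\Big)+c(m)\Big).
\]
This is negative if $\delta$ is small, depending on the solution. By Lemma \ref{mp}, $w\le0$; that is, $\Delta u\le\zeta-\delta+G/2$.

The function $n=m/\bar m$ solves
\[
\partial_tn=\Delta n+Du\cdot Dn+(\Delta u-\zeta)\,n,\qquad n_{t_0}\le1/2 .
\]
Choose $\vartheta\in[1/2,1)$ with $g(\bar m)-g(\vartheta\bar m)\le\delta$ on $[0,T]$. Wherever $n\ge\vartheta$, we have $\Delta u-\zeta\le-\delta/2$. The classical maximum principle gives $n\le\vartheta$, which proves the claim.

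Along a branch, $|m^\tau/\bar m|_0$ is continuous, starts below $1$, and never equals $1$. So it stays below $1$.
\end{proof}

\subsection{A pathwise estimate for the singular coupling}

\begin{Proposition}\label{singular}
Under A\ref{A4}(c), we have $m^{-1}\le C$ on every branch.
\end{Proposition}

\begin{proof}
Fix a solution $(u,m)$ on a branch. We drop $\tau$ from the notation. Choose $\epsilon>0$ with $m\ge\epsilon$. Let $\chi$ be smooth and convex, with $\chi(0)>0$, $0<\chi'\le1$, and $\chi(n)=n$ for $n\ge\epsilon$. We replace $g$ by the bounded coupling $g=-\chi^{-\alpha}$, for which $(u,m)$ is still a solution. The constants $C$ and $C_\eta$ below do not depend on $\chi$.

Let $F(n)=\int_n^\infty\chi^{-\alpha}$. Then $F'=g$, and $F$ is convex and decreasing. Since $\chi(n)\ge n$ and $\chi'\le1$, the ratio $\chi(n)/n$ is nonincreasing, and
\begin{equation}\label{F1}
n|g(n)|+n^2g'(n)\le C\chi(n)^{1-\alpha}\le CF(n),\qquad F(n)\le Cn^{1-\alpha}.
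\end{equation}
With $\mathcal D(\hat n,n)=(g(\hat n)-g(n))(\hat n-n)$, we also have
\begin{equation}\label{F2}
n\,|g(\hat n)-g(n)|\le2\mathcal D+C\sqrt{F(n)\,\mathcal D}.
\end{equation}
The first term covers the case $|\hat n-n|\ge n/2$. In the other case, $g'\le C\chi(n)^{-\alpha-1}$ between $n$ and $\hat n$, which gives the second term.

Consider the game with coupling $g$, no noise, and $V=u^T=0$. By Corollary \ref{casea}, it has a classical master field $\hat U$. For each $t$ and each realization of the noise, let $(\hat u,\hat m)$ be the solution of this game on $[t,T]$ with $\hat m_t=m_t$. It is determined by the noise up to time $t$, and $\hat u_t=\hat U(t,\cdot,m_t)$. A \emph{spliced path} is a path $n$ that equals $m$ on $[t_0,t]$ and $\hat m$ on $[t,T]$, for some $t$. The choice $t=T$ gives $m$ itself.

In this proof, suprema are taken over all times, including $t$, and are essential suprema in the noise. We redefine $K=2+\|V\|_\infty+\sup|g(n)|$, where $n$ ranges over spliced paths. This number is finite because $g$ is bounded. By Proposition \ref{grad}, all the gradients $Du$ and $D\hat u$ lie in a ball, centered at the origin, on which $|DH|\le\Lambda$, where $\Lambda\ge1$ satisfies \eqref{LK}. Moreover, $u$, $\hat u$ and the sources
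\[
f=g(m)-H(Du)-V,\qquad\hat f=g(\hat m)-H(D\hat u)
\]
are bounded by $CK^2$. We will estimate the finite quantity
\[
Q=1+\Lambda\,\sup\int m_t\,|Du_t-D\hat u_t|\,dx .
\]

{\bf Step 1: a pathwise energy bound.} Let $\mathcal C(n,p)=\int(nL(p)+F(n))\,dx\ge0$. Let $\cV(t,\nu)$ be the integral of $\mathcal C$ over $[t,T]$ along the noiseless solution that starts from $\nu$. Suppose that $n>0$ solves $\partial_sn=\Delta n+\div(n\,DH(p))$ on $[t,T]$, for some continuous field $p$. By \eqref{dual} and the convexity of $H$ and $F$,
\begin{equation}\label{sub}
\int_t^T\mathcal C(n_s,p_s)\,ds\ge\cV(t,\nu)+\langle\hat U(t,\cdot,\nu),n_t-\nu\rangle .
\end{equation}
With $p=0$, this gives $\cV(t_0,m_{t_0})\le C$. It also shows that $\hat U(t,\cdot,\nu)$ is a subgradient of $\cV(t,\cdot)$ at $\nu$.

We use the latter fact at time $t+h$, at both $m_{t+h}$ and $\hat m_{t+h}$, together with
\[
\cV(t+h,\hat m_{t+h})=\cV(t,m_t)-\int_t^{t+h}\mathcal C(\hat m_s,D\hat u_s)\,ds .
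\]
Since $\hat U$ is continuous, $t\mapsto\cV(t,m_t)$ is Lipschitz, and its right derivative is
\begin{multline*}
-\mathcal C(m_t,D\hat u_t)+\int m_t\,D\hat u_t\cdot\big(DH(D\hat u_t)-DH(Du_t)\big)\\
=-\mathcal C(m_t,Du_t)+\int m_t\,\cE(D\hat u_t,Du_t).
\end{multline*}
The last integral is at most $2Q$. Hence, almost surely, for every $t$,
\begin{equation}\label{energy}
\int_{t_0}^t\mathcal C(m_s,Du_s)\,ds+\int_t^T\mathcal C(\hat m_s,D\hat u_s)\,ds\le CQ .
\end{equation}
For a spliced path, the Fokker--Planck equation and \eqref{F1} give
\[
\frac d{ds}\int F(n)\le\frac{\Lambda^2}4\int n^2g'(n)\le C\Lambda^2\int F(n).
\]
We integrate this inequality and use \eqref{energy}. For every $s$, we get
\begin{equation}\label{fixed}
\int n_s|g(n_s)|\le C\int F(n_s)\le C\Lambda^2Q .
\end{equation}

{\bf Step 2: weighted smoothing.} Let $n$ be a spliced path, $0<h\le\Lambda^{-2}$ and $\rho>1$. H\"older's inequality gives $|DP_h\varphi|\le C_\rho h^{-1/2}(P_h|\varphi|^\rho)^{1/\rho}$. Over a time $h$, the Girsanov density of a drift bounded by $\Lambda$ has moments of every real order, with bounds independent of $\Lambda$. Hence, for $\psi\ge0$,
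\[
\int n_s\,P_h\psi\le C_\rho\Big(\int n_{s+h}\,\psi^\rho\Big)^{1/\rho}.
\]
We combine these two inequalities and take $\rho$ close to $1$. If $|\varphi|\le CK^2$, we obtain
\begin{equation}\label{W}
\int n_s\,|DP_h\varphi|\lesssim h^{-1/2}\Big(1+\int n_{s+h}|\varphi|\Big).
\end{equation}

{\bf Step 3: the sources.} Let $\nu$ solve the same Fokker--Planck equation as $m$ on $[s,T]$, with an adapted initial datum satisfying $|\nu_s|\le m_s$. By comparison, $|\nu|\le m$. By \eqref{dual},
\[
\langle u_s,\nu_s\rangle=\Ee_s\Big[\langle u_T,\nu_T\rangle+\int_s^T\!\!\int\nu\,\big(L(Du)+g(m)-V\big)\Big].
\]
We let $\nu_s$ approximate $m_s\operatorname{sgn}u_s$ and use \eqref{F1} and \eqref{energy}. This gives $\int m_s|u_s|\le CQ$. In the same way, $\int\hat m_s|\hat u_s|\le CQ$.

Let $S$ be the supremum of $\int m_s|Du_s|$ and $\int\hat m_s|D\hat u_s|$. Since $|H(p)|\le\Lambda|p|$ on our ball, \eqref{fixed} bounds $\int m_s|f_s|$ and $\int\hat m_s|\hat f_s|$ by $C(\Lambda S+\Lambda^2Q)$. We now apply \eqref{W} to Duhamel's formula,
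\begin{equation}\label{duh}
Du_s=\Ee_s\Big[DP_hu_{s+h}+\int_0^hDP_rf_{s+r}\,dr\Big],
\end{equation}
and to its analogue for $\hat u$. If $s+h>T$, we stop at time $T$, and the first term is then bounded by $\|Du^T\|_\infty$. For $h\le\Lambda^{-2}$, we find
\[
S\le C_\eta K^\eta\big(h^{-1/2}Q+h^{1/2}(\Lambda S+\Lambda^2Q)\big),
\]
with $C_\eta\ge1$. The choice $h^{-1/2}=2C_\eta K^\eta\Lambda$ gives $S\lesssim\Lambda Q$. Therefore,
\begin{equation}\label{src}
\sup\int m_s|f_s|+\sup\int\hat m_s|\hat f_s|\lesssim\Lambda^2Q .
\end{equation}

{\bf Step 4: monotonicity.} Fix $t$, and let $e=\hat u-u$ on $[t,T]$. For $s\ge t$ and $\nu$ as in Step 3, \eqref{dual} gives
\begin{equation}\label{edual}
\langle e_s,\nu_s\rangle=\Ee_s\Big[\langle e_T,\nu_T\rangle+\int_s^T\!\!\int\nu\,\big(g(\hat m)-g(m)+V-\cE(D\hat u,Du)\big)\Big].
\end{equation}
The same identity holds with $\hat m$ in place of $\nu$, and $\cE(Du,D\hat u)$ in place of $-\cE(D\hat u,Du)$. We take $s=t$ and $\nu=m$, and subtract the two identities. Since $\hat m_t=m_t$, and $e_T$ and $V$ are bounded,
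\[
\Ee_t\int_t^T\!\!\int\mathcal D(\hat m,m)+m\,\cE(D\hat u,Du)\le C .
\]
We return to \eqref{edual} and use \eqref{F2}, \eqref{energy} and the Cauchy--Schwarz inequality. For $s\ge t$, we get
\[
\Ee_t\int m_s|e_s|\le C\,Q^{1/2}.
\]

Next, we subtract the formulas \eqref{duh} for $\hat u$ and $u$ at $s=t$. We apply \eqref{W} along $m$ to the terms containing $e$ and $f$, and along $\hat m$ to the term containing $\hat f$. By \eqref{src},
\[
\int m_t|De_t|\lesssim h^{-1/2}Q^{1/2}+h^{1/2}\Lambda^2Q .
\]
With $h=\Lambda^{-2}Q^{-1/2}$, this gives $Q\lesssim\Lambda^2Q^{3/4}$. Thus,
\begin{equation}\label{Q}
Q\lesssim\Lambda^8 .
\end{equation}

{\bf Step 5: conclusion.} Let $n$ be a spliced path, and fix $(s,x)$. If $s-t_0\le\Lambda^{-2}$, then $|g(n_s(x))|\le C$ by Lemma \ref{fp}. Otherwise, the last claim of that lemma, Jensen's inequality and \eqref{energy} give
\[
\Lambda^{-d-2}F(Cn_s(x))\le C\iint F(n)\le CQ .
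\]
By \eqref{F1} and $\chi(Cn)\le C\chi(n)$, we have $F(Cn)\ge c\,|g(n)|^{1-1/\alpha}$. With \eqref{Q} and \eqref{LK}, we obtain
\[
K^{1-1/\alpha}\lesssim\Lambda^{d+10}\lesssim K^{(d+10)/\gamma'} .
\]
By A\ref{A4}(c), $1-1/\alpha>(d+10)/\gamma'$. So $K\le C$, and $m^{-\alpha}=|g(m)|\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

By Proposition \ref{cont} and the discussion after \eqref{LK}, it suffices to bound $K=2+\|V\|_\infty+|g(m)|_0$ on branches. Under A\ref{A4}(a), this was done in Corollary \ref{casea}. Under A\ref{A4}(c), it is Proposition \ref{singular}. Under A\ref{A4}(b), Proposition \ref{concave} bounds $g(m)$ from above, and Lemma \ref{fp} gives $g(m)\ge-C\Lambda^\sigma$. By \eqref{LK}, $K\lesssim K^{\sigma/2}$. Since $\sigma<2$, we conclude that $K\le C$. \qed

\begin{thebibliography}{99}

\bibitem{AM} D.~M. Ambrose and A.~R. M\'esz\'aros, \emph{Well-posedness of mean field games master equations involving non-separable local Hamiltonians}, arXiv:2105.03926.

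\bibitem{Ar} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968).

\bibitem{Ca} P. Cardaliaguet, \emph{The convergence problem in mean field games with a local coupling}, arXiv:1610.06410.

\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Ann. of Math. Stud. 201, Princeton University Press, 2019.

\bibitem{CLLP} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions and A. Porretta, \emph{Long time average of mean field games}, Netw. Heterog. Media 7 (2012).

\bibitem{CSS} P. Cardaliaguet, B. Seeger and P. Souganidis, \emph{Mean field games with common noise and degenerate idiosyncratic noise}, arXiv:2207.10209.

\bibitem{CS} P. Cardaliaguet and P. Souganidis, \emph{On first order mean field game systems with a common noise}, Ann. Appl. Probab. 32 (2022).

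\bibitem{CCS} K.~N. Chueh, C.~C. Conley and J.~A. Smoller, \emph{Positively invariant regions for systems of nonlinear diffusion equations}, Indiana Univ. Math. J. 26 (1977).

\bibitem{Ci} M. Cirant, \emph{Stationary focusing mean-field games}, arXiv:1602.04231.

\bibitem{CG} M. Cirant and A. Goffi, \emph{Maximal $L^q$-regularity for parabolic Hamilton--Jacobi equations and applications to mean field games}, Ann. PDE 7 (2021).

\bibitem{CGPS} M. Cirant, D.~A. Gomes, E.~A. Pimentel and H. S\'anchez-Morgado, \emph{Singular mean-field games}, arXiv:1611.07187.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GPV} D.~A. Gomes, S. Patrizi and V. Voskanyan, \emph{On the existence of classical solutions for stationary extended mean field games}, Nonlinear Anal. 99 (2014).

\bibitem{GP} D.~A. Gomes and E.~A. Pimentel, \emph{Time dependent mean-field games with logarithmic nonlinearities}, arXiv:1407.1261.

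\bibitem{GPS} D.~A. Gomes, E.~A. Pimentel and H. S\'anchez-Morgado, \emph{Time-dependent mean-field games in the subquadratic case}, Comm. Partial Differential Equations 40 (2015).

\bibitem{KKS} K. Khanin, D. Khmelev and A. Sobolevski\u{\i}, \emph{On the velocities of Lagrangian minimizers}, Mosc. Math. J. 5 (2005).

\bibitem{Ko} F. Kong, \emph{Endpoint maximal regularity for superquadratic Hamilton--Jacobi equations and applications to ergodic mean-field games systems}, arXiv:2608.25066.

\bibitem{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2 (2007).

\bibitem{LS} H. Lavenant and F. Santambrogio, \emph{Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games}, arXiv:1705.05658.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

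\bibitem{Sp} R. Sperb, \emph{Maximum principles and their applications}, Academic Press, 1981.

\end{thebibliography}

\end{document}
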